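# The Fujita dichotomy for every $A_2$ weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Muckenhoupt weight $w\in A_2(\mathbb R^N)$ and every $p>1$, we give an explicit necessary and sufficient condition for $\partial_tu-\operatorname{div}(w\nabla u)=u^p$ to have a nontrivial nonnegative global solution. For $w=|x_1|^a$ and $w=|x|^a$ this gives the critical exponent in the whole $A_2$ range. It equals $1+(2-a)/N$ for $a<2$, equals $3$ for $a=2$, and equals $2$ for $a>2$. We also exhibit a continuous $A_2$ weight, vanishing at one point and equal to $1$ outside a ball, for which no $p$ admits a nontrivial global solution. The proof rests on a two-sided estimate for the rearrangement in time of the heat kernel.

## 1. Introduction

Let $N\ge1$, $p>1$ and $w\in A_2(\mathbb R^N)$. Thus $\sup_B|B|^{-2}w(B)\,w^{-1}(B)<\infty$, where $B$ runs over balls and $w(B)=\int_Bw$. Let $A(x)$ be a measurable real symmetric matrix with
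$$\Lambda^{-1}w(x)|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda w(x)|\xi|^2 ,$$
and put $L=\operatorname{div}(A\nabla\,\cdot\,)$. We study
$$\partial_tu-Lu=u^p\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=\varphi\ge0. \tag{1.1}$$

Let $P_t$ be the semigroup of the closure in $L^2(dx)$ of the form $\mathcal E(f)=\int A\nabla f\cdot\nabla f$ on $C_c^\infty$. Its kernel $\Gamma(t,x,y)$ is the minimal fundamental solution. Write $\mathcal GF(t)=\int_0^tP_{t-s}F(s)\,ds$. A *global solution* is a measurable, a.e. finite $u\ge0$ such that
$$u=P_t\varphi+\mathcal G(u^p)\quad\text{a.e. in }(0,\infty)\times\mathbb R^N .$$
For a *global supersolution*, replace $=$ by $\ge$. *Nontrivial* means that $\varphi$ is not a.e. zero.

### Previous results

For $w=1$ the critical exponent is Fujita's $1+2/N$ [Fu, We]. Fujishima, Kawakami and Sire [FKS] obtained the exponent $1+(2-a)/N$ for two model weights. The ranges stated in their preprint are $-1<a<\min\{1,2/N\}$ for $|x_1|^a$, and $-N<a<1$ for $|x|^a$. They explicitly leave general weights aside. Other source terms are treated in [CGZ].

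The best result we know for $|x|^a$ is due to Chouichi, Majdoub and Tayachi [CMT]. They prove nonexistence for $0\le a<2$ and the full dichotomy for $0\le a<\min\{2,N\}$, and they allow a Hardy–Hénon factor in the source. The existence proofs in these papers use Gaussian-type kernel bounds, as in [GN], for weights in $A_{1+2/N}$. For general $A_2$ weights the parabolic Harnack inequality fails [CS]. Linear kernel bounds for some very strongly degenerate power-type weights appear in [Bo].

Sharp integral volume conditions for nonexistence are known on graphs [GHHS] and on complete manifolds [QS]. Their converses need additional heat kernel hypotheses. Abstract semigroup criteria [MP, CFL] take the decay of the linear flow as an input.

### New results

For $j\in\mathbb Z$ put
$$B_j(x)=B(x,2^j),\qquad m_j=2^{jN},\qquad g_j(x)=\frac{4^j}{w(B_j(x))},\qquad \tau_j(x)=m_jg_j(x).$$
Let $k(x)$ be the least integer $k\ge0$ with $|x|<2^k$. For $k\ge0$ define
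$$T_k=\tau_k(0),\qquad \Sigma_k=\Big(\sum_{i=0}^kT_i^2\Big)^{1/2},\qquad H_k(t)=\sum_{j\ge k}\frac{g_j(0)}{t+T_j}.$$
Finally, set
$$\theta_j(x)=\sum_{i\le j}\tau_i(x),\qquad \rho_j(x)=\Big(\sum_{i\le j}\tau_i(x)^2\Big)^{1/2},$$
$$\sigma_j(x)=\Sigma_{k(x)}+\Big(\sum_{i=j}^{k(x)}\tau_i(x)^2\Big)^{1/2}\qquad(j\le k(x)).$$

Informally, $\tau_j(x)$ is the time needed to cross the scale $2^j$ around $x$, and $\sigma_j(x)$ is the spread of the time at which heat from the unit ball reaches $B_j(x)$.

Call $\varphi\ge0$ *admissible* if it is bounded, has compact support, and $\theta_0$ is bounded on $\{\varphi>0\}$. By (2.2) below, $\theta_0<\infty$ a.e., so nonzero admissible data always exist.

**Theorem 1.** *For every $w\in A_2$ and $p>1$ the following are equivalent.*

(a) *Problem (1.1) has a nontrivial global supersolution.*

(b) *For every admissible $\varphi$ and all small $\varepsilon>0$, there is a global solution with datum $\varepsilon\varphi$, and it satisfies $u\le C\varepsilon(1+|x|)^{-N}$.*

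(c) *We have*
$$\int_1^\infty\frac{r^{N+1-N(p-1)}}{w(B(0,r))}\,dr<\infty, \tag{I}$$
*and there is $C$ such that, for all $x\in\mathbb R^N$ and $S>0$, with $k=k(x)$,*
$$\sum_{j\le k:\ \sigma_j(x)\le S}\tau_j(x)\int_{\sigma_j(x)}^SH_k(t)^p\,dt\le C\,S\,H_k(S). \tag{II}$$

In particular, the answer does not depend on the choice of $A$. Condition (I) concerns infinity, and is equivalent to $\sum_{j\ge0}T_jm_j^{1-p}<\infty$. Condition (II) controls small regions in which heat is trapped.

**Corollary 2.** *Suppose $\theta_{k(x)}(x)\le CT_{k(x)}$ for all $x$. This holds if $w\in A_2\cap A_{1+2/N}$, and hence for every $A_2$ weight when $N\le2$. Then a nontrivial global solution exists if and only if (I) holds, and every bounded compactly supported $\varphi\ge0$ is admissible.*

**Corollary 3.** *Let $w=|x'|^a$, where $x'=(x_1,\dots,x_d)$, $1\le d\le N$ and $-d<a<d$. A nontrivial global solution exists if and only if $p>p_*$, where*
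$$p_*=\begin{cases}1+\dfrac{2-a}{N},&a<2,\\ 3,&a=2,\\ 2,&a>2.\end{cases}$$

The cases $d=1$ and $d=N$ cover both families of [FKS] in their entire $A_2$ ranges. The value $3$ can be checked independently. For $A=|x|^2\,\mathrm{Id}$, the substitution $u=v(t,\log|x|+Nt)$ turns the radial equation into the one-dimensional equation $v_t=v_{ss}+v^p$.

**Corollary 4.** *Let $N\ge3$. Let $w=|x|^2\log^\beta(e/|x|)$ for $|x|\le1$, and $w=1$ for $|x|\ge1$. A nontrivial global solution exists if and only if $p>p_*$, where*
$$p_*=\begin{cases}2+\dfrac1{1-2\beta},&\beta<1/2,\\ \infty,&1/2\le\beta\le1,\\ 1+2/N,&\beta>1.\end{cases}$$

We also obtain a linear estimate valid for all $A_2$ weights.

**Theorem 5.** *For a.e. $(x,y)$ and all $s>0$, with $j$ defined by $2^{j-1}\le|x-y|<2^j$,*
$$\sup_{|E|=s}\frac1s\int_E\Gamma(t,x,y)\,dt\asymp\sum_{i\ge j}\frac{g_i(x)}{s+\rho_j(x)+\rho_j(y)+\tau_i(x)} .$$
*The constants depend only on $N$, $\Lambda$ and the $A_2$ constant of $w$.*

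Our subject is the existence dichotomy. We do not discuss the scale-invariant smallness conditions on the data studied in [FKS, CMT].

## 2. Preliminaries

In Sections 2–4, constants depend only on $N$, $\Lambda$ and the $A_2$ constant. Afterwards they may also depend on $w$, $p$ and the initial datum, but never on points, scales or times. Functions of time are extended by zero to $t\le0$.

### The weight

Since $w$ is doubling,
$$g_i(y)\asymp g_j(x),\quad \tau_i(y)\asymp\tau_j(x)\qquad\text{if }|i-j|\lesssim1,\ |x-y|\lesssim2^j. \tag{2.1}$$
We use this without comment. It shows that $\rho_j,\theta_j,\Sigma_j,H_j$ change by bounded factors when $j$ changes by one. Note also that $H_k(t)$ decreases in $t$, while $tH_k(t)$ increases.

The $A_2$ condition gives $\tau_i(y)\asymp4^im_i^{-1}w^{-1}(B_i(y))$. By Fubini,
$$\int_{B_j(x)}\theta_j(y)\,dy\lesssim\sum_{i\le j}4^i\,w^{-1}(B_{j+1}(x))\lesssim m_j\tau_j(x). \tag{2.2}$$
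Chebyshev's inequality therefore gives:

**(G)** Every subset of $B_j(x)$ of measure $\gtrsim m_j$ contains a set of measure $\gtrsim m_j$ on which $\theta_j\lesssim\tau_j(x)$.

### Elliptic estimates

We use the following results of Fabes–Kenig–Serapioni [FaKS] and Fabes–Jerison–Kenig [FJK, Theorem 3.3]. For $N=1$ they are elementary. Suprema are essential suprema.

**(E1)** If $0\le v\le1$ and $Lv\ge0$ in a ball $B$, then $\sup_{B/2}v\lesssim(|B|^{-1}\int_Bv)^\delta$ for a fixed $\delta\in(0,1)$. This is the local bound $\sup_{B/2}v\lesssim w(B)^{-1}\int_Bvw$ followed by the reverse Hölder inequality for $w$.

**(E2)** There is $\alpha>0$ such that, if $Lv=0$ in $B_n(x)$ and $i<n$, then
$$\operatorname*{osc}_{B_i(x)}v+\Big(g_i(x)\int_{B_i(x)}w|\nabla v|^2\Big)^{1/2}\lesssim2^{-\alpha(n-i)}\sup_{B_n(x)}|v|.$$
This is Hölder continuity together with Caccioppoli's inequality.

**(E3)** The Green function of a ball $U$ of radius $2^l$ satisfies
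$$G_U(x,y)\lesssim\sum_{i\le l+1}g_i(x)\mathbf 1_{\{|x-y|<2^i\}},$$
and the reverse inequality holds for $x,y\in U/4$. The upper bound on all of $U$ follows from the interior estimate in $4U$.

### The diffusion

The form $\mathcal E$ is a regular strongly local Dirichlet form. Let $X$ be its diffusion [FOT], and let $\zeta_U$ be the exit time from a ball $U$.

Since $w^{-1}\in L^1_{\rm loc}$, a bounded $f$ defines a continuous functional on $H_0^1(U,w)$. Letting the resolvent parameter tend to zero shows that $\mathbb E_x\int_0^{\zeta_U}f(X_t)\,dt$ is the solution $G_Uf\in H^1_0(U,w)$ of $-Lv=f$. So the resolvent of $X$ is absolutely continuous outside an exceptional set. By symmetry, so is the transition function [FOT, Theorem 4.2.4]. We delete a properly exceptional null set from the state space once and for all.

If $q_U$ is a jointly measurable transition density of $X$ killed on leaving $U$, put
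$$\Gamma_U(t,x,y)=\int q_U(t/2,x,z)\,q_U(t/2,y,z)\,dz,\qquad G_U=\int_0^\infty\Gamma_U\,dt,$$
and define $\Gamma$ in the same way. These versions are symmetric, increase with $U$, and satisfy the Chapman–Kolmogorov identity at all points. The function $G_U$ is excessive, hence finely continuous, in each variable. Therefore constant bounds for $G_U$ that hold a.e. on a product of open subsets of $U$ hold at all its points.

For $U\subset\Omega$ and $\zeta=\zeta_U$, the strong Markov property gives
$$\begin{aligned}
\mathbb E_x\,\Gamma_\Omega(t-\zeta,X_\zeta,y)&\le\Gamma_\Omega(t,x,y)&&\text{for all }y,\\
\mathbb E_x\,G_\Omega(X_\zeta,y)&=(G_\Omega-G_U)(x,y)&&\text{for a.e. }y.
\end{aligned} \tag{2.3}$$
For the first line, apply the killed semigroup at time $t-\epsilon$ to $\Gamma_\Omega(\epsilon,\cdot,y)$, restrict to $\{\zeta<t-\epsilon\}$, and let $\epsilon\downarrow0$.

To control null sets we use a countable family of balls. Fix an integer $\nu$ with $2^{-\nu}\sqrt N\le1/8$. Let $Q_j(x)$ be the dyadic cube of side $2^{j-\nu}$ containing $x$, and let $U_j(x)$ be the concentric ball of radius $2^j$. Then
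$$B(x,\tfrac{15}{16}2^j)\subset U_j(x)\subset B(x,\tfrac{17}{16}2^j).$$

Let $U\subset\Omega$ be two such balls. For a.e. $(x,y)$ with $B_j(x)\subset U\subset\Omega\subset B_l(x)$,
$$0\le(G_\Omega-G_U)(x,y)\lesssim\sum_{i=j}^{l+1}g_i(x)\mathbf 1_{\{|x-y|<2^i\}}. \tag{2.4}$$
If $|x-y|\ge2^{j-1}$, this is (E3). Otherwise, write the difference as $\mathbb E_yG_\Omega(X_{\zeta_U},x)$ and use (E3) with $|X_{\zeta_U}-x|\ge2^j$.

## 3. Exit times and the lower kernel bound

Put $e_U=G_U1$ and $\mu_j(x)=e_{U_j(x)}(x)=\mathbb E_x\zeta_{U_j(x)}$.

**Lemma 6.** *For $x,y$ outside a null set, the following hold.*

(a) *$\mu_j(x)\lesssim\theta_j(x)$ and $0\le\mu_{j+1}(x)-\mu_j(x)\lesssim\tau_j(x)$.*

(b) *If $|x-y|<2^j$ and $j\le k$, then*
$$\big|(\mu_k(x)-\mu_j(x))-(\mu_k(y)-\mu_j(y))\big|\lesssim\max_{j\le i\le k}\tau_i(x).$$

(c) *$\mathbb E_x(\zeta_{U_j(x)}-\mu_j(x))^2\lesssim\rho_j(x)^2$.*

*Proof.* Write $e_n=e_{U_n(x)}$ and $d_n=e_{n+1}-e_n$. By (2.4),
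$$Ld_n=0\quad\text{and}\quad0\le d_n\lesssim\tau_n(x)\qquad\text{in }B_{n-1}(x). \tag{3.1}$$
Together with (E3), this proves (a).

For (b) we may assume $k\ge j+2$, by (a). For $n\ge j+2$, (E2) gives
$$|d_n(x)-d_n(y)|\lesssim2^{-\alpha(n-j)}\tau_n(x).$$
Also $U_{n-1}(y)\subset U_n(x)\subset U_{n+1}(y)$, so $e_n(y)=\mu_n(y)+O(\tau_n(x))$. Sum the first estimate over $j+2\le n<k$, use the second for $n=j+2$ and $n=k$, and apply (a).

For (c), let $U=U_j(x)$, $e=e_j$ and $\gamma=A\nabla e\cdot\nabla e$. The Markov property gives $\mathbb E_x\zeta_U^2=2G_Ue(x)$. We also have
$$e^2=2G_Ue-2G_U\gamma\quad\text{a.e.}$$
To justify this, put $f_n=\mathbf 1_{\{e\le n\}}$ and $v_n=G_Uf_n$. By the maximum principle $v_n\le n$, and $v_n\uparrow e$ with convergence in energy. Test the identity $-L(v_n^2)=2v_nf_n-2A\nabla v_n\cdot\nabla v_n$ with the bounded function $G_U\phi$, where $\phi$ is bounded and vanishes outside some set $\{e\le m\}$. Then let $n\to\infty$.

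By (E3), the variance in (c) is therefore
$$2G_U\gamma(x)\lesssim\sum_{i\le j+1}b_i^2,\qquad b_i^2=g_i(x)\int_{B_i(x)}w|\nabla e|^2 .$$
By (E3) and (2.2), $\mathcal E(e_n)=\int e_n\lesssim m_n\tau_n(x)$. Hence $b_i\lesssim\tau_j(x)$ for $|i-j|\le1$. For $i\le j-2$, write $e=e_{i+2}+\sum_{n=i+2}^{j-1}d_n$. The energy bound for $e_{i+2}$, together with (3.1) and (E2), gives
$$b_i\lesssim\sum_{n=i}^j2^{-\alpha(n-i)}\tau_n(x).$$
Young's inequality in $\ell^2$ proves (c). ∎

**Lemma 7.** *For a.e. $(x,y)$, if $2^{j-1}\le|x-y|<2^j$ and $s\ge\rho_j(x)+\rho_j(y)$, then*
$$\int_{|t-\mu_j(x)-\mu_j(y)|\le Cs}\Gamma(t,x,y)\,dt\gtrsim s\sum_{i\ge j}\frac{g_i(x)}{s+\tau_i(x)}\gtrsim g_j(x).$$
*With other constants, the same holds when $|x-y|\asymp2^j$ and $s\gtrsim\rho_j(x)+\rho_j(y)$.*

*Proof.* Let $l\ge j$ satisfy $\sum_{i=j}^l\tau_i(x)\le s$; the value $l=j$ qualifies. Put
$$U=U_{j-3}(x),\quad U'=U_{j-3}(y),\quad\Omega=U_{l+4}(x),\quad \mathsf g=\sum_{i=j}^lg_i(x).$$
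The closures of $U$ and $U'$ lie in $\Omega/4$, at distance $\asymp2^j$ from each other. By (E3), $G_\Omega\asymp\mathsf g$ on $\partial U\times\partial U'$.

Run independent diffusions $X,X'$ from $x,y$. Let $\zeta,\zeta'$ be their exit times from $U,U'$. Applying (2.3) in each variable,
$$\Gamma(t,x,y)\ge\kappa(t):=\mathbb E\,\Gamma_\Omega(t-\zeta-\zeta',X_\zeta,X'_{\zeta'}),\qquad\int\kappa\,dt\asymp\mathsf g .$$

Put $\mu=\mu_j(x)+\mu_j(y)$. Lemma 6(a),(c) gives $\mathbb E|\zeta+\zeta'-\mu|\lesssim s$. The Chapman–Kolmogorov identity gives
$$\int t\,\Gamma_\Omega(t,x',y')\,dt=\int G_\Omega(x',z)G_\Omega(y',z)\,dz .$$
Using (2.3) again, we obtain
$$\int|t-\mu|\,\kappa(t)\,dt\lesssim s\,\mathsf g+\int(G_\Omega-G_U)(x,z)\,(G_\Omega-G_{U'})(y,z)\,dz .$$
By (2.4), the second factor in the last integral is $\lesssim\mathsf g$, and the first has integral $\lesssim\sum_{i=j}^l\tau_i(x)\le s$. So the right side is $\lesssim s\,\mathsf g$. Markov's inequality yields $\int_{|t-\mu|\le Cs}\kappa\gtrsim\mathsf g$.

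If every $l$ qualifies, let $l\to\infty$. Otherwise take the largest $l$. Then $s<\sum_{i=j}^{l+1}\tau_i(x)\lesssim m_l\mathsf g$, so
$$s\sum_{i\ge j}\frac{g_i(x)}{s+\tau_i(x)}\le\mathsf g+\sum_{i>l}\frac s{m_i}\lesssim\mathsf g .$$
The last assertion of the lemma follows from (2.1) and Lemma 6(a), after replacing $s$ by a constant multiple. ∎

## 4. The upper kernel bound

We show that each scale damps oscillations in time. The use of the Fourier transform is modelled on Esseen's proof of the Kolmogorov–Rogozin inequality [Es]. The next lemma takes the place of independence.

**Lemma 8.** *Let $B=B_n(z)$ and $\xi\in\mathbb R$. Let $v\in H^1(B,w)$ be bounded and complex valued. Suppose that*
$$\int A\nabla v\cdot\nabla(\eta\bar v)+\mathrm i\xi\int\eta|v|^2=0 \tag{4.1}$$
*for all real $\eta\in C_c^\infty(B)$. Then*
$$\sup_{B/16}|v|\le\big(1+c\,\xi^2\tau_n(z)^2\big)^{-\delta/4}\sup_B|v| .$$

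*Proof.* Normalize $\sup_B|v|=1$. Put $M=\sup_{B/16}|v|^2$, $g=g_n(z)$ and $\gamma=A\nabla v\cdot\nabla\bar v\ge0$. We may assume $M>0$.

The real part of (4.1) says that $L|v|^2=2\gamma$. By the maximum principle, applied to truncations of $\gamma$, we get $1-|v|^2\ge2G_B\gamma$. So (E3) gives
$$1-M\gtrsim g\int_{B/4}\gamma .$$
Now take the imaginary part of (4.1), with a standard cutoff $\eta$ equal to $1$ on $B/8$ and supported in $B/4$:
$$|\xi|\int_{B/8}|v|^2\lesssim\Big(\int_{B/4}\gamma\Big)^{1/2}g^{-1/2}\lesssim\frac{(1-M)^{1/2}}g .$$
Applying (E1) to $|v|^2$ in $B/8$ gives $|\xi|\tau_n(z)M^{1/\delta}\lesssim(1-M)^{1/2}$. Hence
$$c\,\xi^2\tau_n(z)^2\le M^{-2/\delta}(1-M)\le M^{-2/\delta}-1 ,$$
which is the claim. ∎

**Lemma 9.** *For a.e. $(x,y)$ we have $\Gamma(\cdot,x,y)=\sum_{j\in\mathbb Z}a_j(\cdot,x,y)$, where $a_j\ge0$, $a_j=0$ unless $|x-y|<2^{j+2}$, and*
$$\|a_j(\cdot,x,y)\|_1\lesssim g_j(x),\qquad\|a_j(\cdot,x,y)\|_\infty\lesssim\frac{g_j(x)}{\rho_j(x)+\rho_j(y)} .$$

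*Proof.* Take $a_j=\Gamma_{U_{j+1}(x)}-\Gamma_{U_j(x)}$. The sum telescopes, and (2.4) gives the $L^1$ bound.

For the $L^\infty$ bound, fix a cube $Q=Q_j(x)$. The balls $U=U_j(x)$ and $\Omega=U_{j+1}(x)$ are the same for all $x\in Q$. Let $g$ be the value of $g_j$ at the centre of $Q$. Let $a=\Gamma_\Omega-\Gamma_U$, and let $\hat a$ be its Fourier transform in $t$.

Fix $\xi\ne0$ and a bounded compactly supported $f$. For $V\in\{U,\Omega\}$ put
$$v_V=\int_0^\infty\!\!\int e^{-\mathrm i\xi t}\,\Gamma_V(t,\cdot,y)f(y)\,dy\,dt .$$
Then $|v_V|\le G_V|f|$. Inserting $e^{-\lambda t}$ and letting $\lambda\downarrow0$ shows that $v_V=(\mathrm i\xi-L_V)^{-1}f$, where $L_V$ is the Dirichlet operator in $V$. We extend $v_V$ by zero and put $v=v_\Omega-v_U$. Let $z\in\Omega$ and $B=B_{j-3}(z)$. We consider two cases.

1. Suppose $z\in U/2$. Then $Lv=\mathrm i\xi v$ in $B$, so $v$ satisfies (4.1). By (2.4), $|v|\lesssim g\|f\|_1$ in $B$.
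2. Suppose $z\notin U/2$ and $f$ vanishes outside $Q$. Then $\operatorname{dist}(B,Q)\ge2^{j-2}$, so (E3) gives $|v_U|+|v_\Omega|\lesssim g\|f\|_1$ in $B$. Each $v_V$ satisfies (4.1) in $B$. This is true even if $B$ meets $\partial V$, because $\eta\bar v_V$ is an admissible Dirichlet test function and $\eta f=0$.

Apply Lemma 8 in all the balls $B_n(z)$, $n\le j-3$, and multiply the resulting inequalities. In case 2, do this for $v_U$ and $v_\Omega$ separately. The products telescope with step four. In both cases we obtain, for a.e. $z$,
$$|v(z)|\lesssim g\|f\|_1\prod_{n\le j-3}\big(1+c\,\xi^2\tau_n(z)^2\big)^{-\delta/16}.$$
Fix an integer $R\ge16/\delta$ and split the indices into residue classes modulo $R$. By (2.1), the sum of $\tau_n(z)^2$ over each class is $\gtrsim\rho_j(z)^2$. Since $\prod(1+s_n)\ge1+\sum s_n$ for $s_n\ge0$,
$$|v(z)|\lesssim\frac{g\|f\|_1}{1+\xi^2\rho_j(z)^2}.$$

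Let $f$ run through indicators of dyadic cubes. First take $z=x\in Q$, which is in case 1. Then take $z=y\in\Omega$, with $f$ vanishing outside $Q$, and use the symmetry of $a$. Lebesgue differentiation gives
$$|\hat a(\xi,x,y)|\lesssim\frac g{1+\xi^2\max\{\rho_j(x),\rho_j(y)\}^2}$$
for a.e. $(x,y)\in Q\times\Omega$. Fubini's theorem and Fourier inversion finish the proof. ∎

For $f\ge0$ on $\mathbb R$, with decreasing rearrangement $f^*$, put
$$f^{**}(s)=\frac1s\int_0^sf^*=\sup_{|E|=s}\frac1s\int_Ef=\sup\Big\{\int f\phi:\ 0\le\phi\le\frac1s,\ \int\phi\le1\Big\}.$$
This is subadditive in $f$. It decreases in $s$, while $sf^{**}(s)$ increases. For functions of $(t,x)$ we always rearrange in $t$.

If $a\ge0$, $\|a\|_1\le M$ and $\|a\|_\infty\le M/r$, then
$$a^{**}(s)\le\frac{2M}{s+r},\qquad(a*f)^{**}(s)\le2M\,f^{**}(s+r). \tag{4.2}$$
The second bound is of O'Neil type [ON]. To prove it, take $\phi$ as above and note that $M^{-1}a(-\,\cdot)*\phi$ has integral at most $1$ and is bounded by $1/\max\{s,r\}$.

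*Proof of Theorem 5.* The upper bound follows from Lemma 9 and (4.2), since $\rho_i(x)\gtrsim\rho_j(x)+\tau_i(x)$ and $\rho_i(y)\gtrsim\rho_j(y)$ for $i\ge j-2$. For the lower bound, put $s'=s+\rho_j(x)+\rho_j(y)$. Use $\Gamma^{**}(s)\ge\Gamma^{**}(2Cs')$ and apply Lemma 7 with $s'$. ∎

## 5. Existence: (c) implies (b)

Put
$$\sigma(x)=\Sigma_{k(x)}+\rho_{k(x)}(x),\qquad W(s,x)=H_{k(x)}(s+\sigma(x)).$$
In this section $k=k(x)$. We call $j$ *far* if $j\ge k-4$ and *near* if $j\le k-5$.

For all $y$ and $j\ge0$ we have $\rho_j(y)+\sigma(y)\gtrsim\Sigma_j$, because $\tau_i(y)\asymp T_i$ for $i\ge k(y)$. For $j\ge k$ it follows that $\rho_j(x)+\rho_j(y)+\sigma(y)\gtrsim\sigma(x)+T_j$. Hence
$$\sum_{j\text{ far}}\frac{g_j(x)}{s+\rho_j(x)+\rho_j(y)+\sigma(y)}\lesssim W(s,x). \tag{5.1}$$
If $j$ is near and $|x-y|<2^{j+2}$, then
$$|k(y)-k|\le1,\qquad\sigma(y)\gtrsim\sigma_j(x). \tag{5.2}$$

The next lemma does not assume (I) or (II).

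**Lemma 10.** *If $\varphi$ is admissible and $h=P_t\varphi$, then $h^{**}(s,x)\lesssim W(s,x)$ for a.e. $x$ and all $s>0$.*

*Proof.* Split $h=h_{\rm far}+h_{\rm near}$ using Lemma 9. If $\varphi(y)>0$ and $j\ge-4$, then $\sigma(y)\lesssim1\lesssim\rho_j(y)$. So (4.2) and (5.1) give $h_{\rm far}^{**}\lesssim W$.

Let $J$ be the set of near $j$ for which $B_{j+2}(x)$ meets $\{\varphi>0\}$. We may assume $J\ne\emptyset$. Then $k\lesssim1$ by (5.2). For $j\in J$, comparison with a point of $B_{j+2}(x)\cap\{\varphi>0\}$ gives $\sum_{i=j}^k\tau_i(x)\lesssim1$. Therefore
$$\sum_{j\in J}\tau_j(x)\lesssim1,\qquad\sigma(x)\le\rho_j(x)+C_1\quad(j\in J).$$
Put $S=s+\sigma(x)$. If $S\ge2C_1$, then
$$h_{\rm near}^{**}(s,x)\lesssim\sum_{j\in J}\frac{\tau_j(x)}{s+\rho_j(x)}\lesssim\frac1S .$$
If $S<2C_1$, the same bound follows from $h\le\|\varphi\|_\infty$. Finally $1/S\lesssim H_k(S)$, since $k\lesssim1$ and $S\ge T_k$. ∎

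Minkowski's inequality in $L^p(0,\infty)$ gives
$$m_n^{1/p}\|H_n\|_p\lesssim\sum_{j\ge n}2^{-N(j-n)/p}\,(T_jm_j^{1-p})^{1/p}.$$
By Young's inequality in $\ell^p$, condition (I) implies
$$\sum_{n\ge0}m_n\|H_n\|_p^p<\infty. \tag{5.3}$$

**Lemma 11.** *Assume (I) and (II). If $u\ge0$ and $u^{**}\le W$, then $(\mathcal G(u^p))^{**}\lesssim W$.*

*Proof.* Put $F=u^p$. Then $F^{**}(s,y)\le s^{-1}\int_0^sW(t,y)^p\,dt$. Consequently, for $0<b\lesssim\sigma(y)$,
$$F^{**}(s,y)\lesssim\frac1s\int_b^{s+b}H_{k(y)}^p\lesssim\frac1{s+b}\int_b^{2(s+b)}H_{k(y)}^p . \tag{5.4}$$
The last step is clear if $s\ge b$. If $s<b$, both sides are comparable to $H_{k(y)}(b)^p$.

By Lemma 9 and (4.2),
$$(\mathcal GF)^{**}(s,x)\lesssim\sum_jg_j(x)\int_{B_{j+2}(x)}F^{**}\big(s+\rho_j(x)+\rho_j(y),y\big)\,dy .$$

For far $j$, use (5.4) with $b=\sigma(y)$, and then (5.1) and (5.3). These terms contribute at most
$$C\,W(s,x)\int\|H_{k(y)}\|_p^p\,dy\lesssim W(s,x).$$

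For near $j$, drop $\rho_j(y)$ and use (5.4) with $b=\sigma_j(x)$, as (5.2) allows. With $S=s+\sigma(x)$ we have $S\le s+\rho_j(x)+\sigma_j(x)\le2S$. By (II), these terms contribute at most
$$\frac CS\sum_{j\le k}\tau_j(x)\int_{\sigma_j(x)}^{4S}H_k^p\lesssim H_k(4S)\le W(s,x).\qquad∎$$

Now let $\varphi$ be admissible and $h=P_t\varphi$. Define $u_0=0$ and $u_{n+1}=\varepsilon h+\mathcal G(u_n^p)$. Let $C_0$ be a constant valid in Lemmas 10 and 11. If $(2C_0\varepsilon)^p\le\varepsilon$, induction gives $u_n^{**}\le2C_0\varepsilon W$.

The sequence increases. By monotone convergence its limit $u$ solves the integral equation and satisfies the same bound. Letting $s\downarrow0$,
$$\sup_tu(t,x)\le2C_0\varepsilon H_{k(x)}(0)\lesssim\varepsilon(1+|x|)^{-N}.$$
This proves (b). Clearly (b) implies (a).

## 6. Nonexistence: (a) implies (c)

The next inequality is of a known type [BP, BC]. We give a short proof by a duality argument in the spirit of [BP].

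**Lemma 12.** *Let $\varphi\ge0$ be bounded and $h=P_t\varphi$. If an a.e. finite $v\ge0$ satisfies $v\ge h+\mathcal G(v^p)$ a.e., then $\mathcal G(h^p)\le C_ph$ a.e.*

*Proof.* Fix $(t,x)$ where $v$ is finite and the inequality holds. Since $\mathcal G(h^p)\le t\|\varphi\|_\infty^{p-1}h$, we may assume $h(t,x)>0$. Let $\widetilde{\mathbb E}$ be expectation under the probability measure $\varphi(X_t)\,\mathbb P_x/h(t,x)$, with $\varphi=0$ at the cemetery. Put
$$Z_s=\int_0^sh(t-r,X_r)^{p-1}\,dr,\qquad f_s=\frac{v(t-s,X_s)}{h(t-s,X_s)} .$$
The process $Z$ is bounded. The Markov property gives
$$\widetilde{\mathbb E}Z_t=\frac{\mathcal G(h^p)(t,x)}{h(t,x)},\qquad\widetilde{\mathbb E}\int_0^tf^p\,dZ\le\frac{v(t,x)}{h(t,x)}<\infty .$$
Since the law of $X_s$ has a density, it also gives, for a.e. $s$,
$$f_s\ge\widetilde{\mathbb E}\Big[1+\int_s^tf^p\,dZ\ \Big|\ \mathcal F_s\Big].$$
Let $q=p/(p-1)$ and integrate this against $d(Z_s^q)$. By Fubini's theorem and Young's inequality,
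$$\widetilde{\mathbb E}Z_t^q+\widetilde{\mathbb E}\int_0^tZ^qf^p\,dZ\le\widetilde{\mathbb E}\int_0^tqZ^{q-1}f\,dZ\le\widetilde{\mathbb E}\int_0^tZ^qf^p\,dZ+C\,\widetilde{\mathbb E}Z_t .$$
Cancel the finite common term. Jensen's inequality then gives $\widetilde{\mathbb E}Z_t\le C_p$. ∎

Let $u$ be a nontrivial global supersolution with datum $\varphi$. By (E3) the symmetric semigroup $P_t$ is irreducible. Hence $P_1\varphi>0$ a.e. (see [Ou, Chapter 2]). Choose $\varepsilon>0$ and a set $K\subset B_0(0)$ with $|K|\ge\frac34|B_0(0)|$, on which $P_1\varphi\ge\varepsilon$ and $\theta_0$ is bounded. Put $h=P_t\mathbf 1_K$.

The function $v=u(1+\cdot)$ satisfies $v\ge\varepsilon h+\mathcal G(v^p)$. So Lemma 12 gives $\mathcal G(h^p)\lesssim h$. By Lemma 10, for a.e. $x$, all $S>0$ and every interval $I$ of length $\lesssim S$,
$$\int_I\mathcal G(h^p)(t,x)\,dt\lesssim S\,H_{k(x)}(S). \tag{6.1}$$
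On the other hand, if $I_1(y)+I_2(y)\subset I$ for $y$ in a set $Y$, then
$$\int_I\mathcal G(h^p)(t,x)\,dt\ge\int_Y\Big(\int_{I_1(y)}\Gamma(t,x,y)\,dt\Big)\Big(\int_{I_2(y)}h(t,y)^p\,dt\Big)dy. \tag{6.2}$$
Below, points are chosen outside the null sets in (6.1) and Lemmas 6 and 7.

### Step 1: a lower bound for $h$

Fix $z_0\in K$ and put $t_k=\mu_k(z_0)$ for $k\ge0$. By Lemma 6(a), and Lemma 6(b) with $j=1$, for a.e. $z\in K$,
$$\mu_k(z)=t_k+O(\Sigma_k),\qquad\rho_k(z)\lesssim\Sigma_k,\qquad t_k\lesssim\sum_{i=0}^kT_i .$$

Let $|k-k(y)|\le1$. The ball $B_{k(y)-2}(y)$ covers at most half of $B_0(0)$. Indeed, it has radius $1/4$ if $k(y)=0$, and otherwise it lies in $\{z:z\cdot y>0\}$. So $|y-z|\asymp2^k$ for $z$ in a subset of $K$ of measure at least $|B_0(0)|/4$. Integrating Lemma 7 over this subset gives
$$\frac1s\int_{|t-t_k-\mu_k(y)|\le Cs}h(t,y)\,dt\gtrsim H_k(s)\qquad\text{for }s\gtrsim\sigma(y).$$
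Raise this to the power $p$, integrate in $s$, and use Hardy's inequality. We obtain
$$\int_{|t-t_k-\mu_k(y)|\le CS}h(t,y)^p\,dt\gtrsim\int_b^SH_k^p\qquad\text{if }\sigma(y)\lesssim b\le S. \tag{6.3}$$

### Step 2: proof of (I)

Fix $k\ge2$ and put $S=\sum_{i=0}^kT_i$. By (G), choose $x$ with $k(x)=k$ and $\theta_k(x)\lesssim T_k$. For $0\le j\le k-2$, choose $Y_j\subset\{y:k(y)=j\}$ with $|Y_j|\gtrsim m_j$, on which $\theta_j\lesssim T_j$.

For $y\in Y_j$ we have
$$|x-y|\asymp2^k,\qquad\theta_k(x)+\theta_k(y)\lesssim S,\qquad\sigma(y)\lesssim\Sigma_j\le S.$$
Apply Lemma 7. Also apply (6.3) with index $j$, lower limit $\Sigma_j$ and upper limit $2\Sigma_j$. By Lemma 6(a), both time windows lie in $[-CS,CS]$. Thus
$$\int_0^{CS}\Gamma(t,x,y)\,dt\gtrsim S\,H_k(S),\qquad\int_0^{CS}h(t,y)^p\,dt\gtrsim g_j(0)^p\,\Sigma_j^{1-p}.$$
Insert these bounds in (6.2) with $Y=\bigcup_jY_j$, and compare with (6.1). The factor $SH_k(S)$ cancels. Letting $k\to\infty$ gives
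$$M:=\sum_{j\ge0}T_j^p\,\Sigma_j^{1-p}\,m_j^{1-p}<\infty .$$

Put $D_n=\sum_{j=0}^nT_jm_j^{1-p}$. Since $\Sigma_j\le\sum_{i=0}^jT_i$ and $m_j^{1-p}$ decays geometrically, $\sum_{j=0}^n\Sigma_jm_j^{1-p}\lesssim D_n$. Hölder's inequality now gives
$$D_n\le M^{1/p}\Big(\sum_{j=0}^n\Sigma_jm_j^{1-p}\Big)^{1-1/p}\lesssim M^{1/p}D_n^{1-1/p}.$$
So $D_n\lesssim M$ for all $n$, which is (I).

### Step 3: proof of (II)

Fix any $x_0\in\mathbb R^N$ and $S>0$, and put $k=k(x_0)$. Let $n\le k$ satisfy $\sigma_n(x_0)\le S$. If there is no such $n$, the sum in (II) is empty.

By (G), choose $x\in B_{n-4}(x_0)$ with $\theta_n(x)\lesssim\tau_n(x_0)$. For $n\le j\le k$, choose
$$Y_j\subset B_{j-4}(x)\setminus B_{j-5}(x),\qquad|Y_j|\gtrsim m_j,\qquad\theta_j\lesssim\tau_j(x_0)\ \text{ on }Y_j .$$
The sets $Y_j$ are disjoint. They and $x$ lie in $B_{k-3}(x_0)$, where $k(\cdot)$ differs from $k$ by at most one. For $y\in Y_j$,
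$$\sigma(y)\lesssim\sigma_j(x_0)\le S,\qquad\rho_j(x)+\rho_j(y)\lesssim S,\qquad\mu_j(y)\lesssim S .$$

Let $I_1(y)$ and $I_2(y)$ be intervals of radius $CS$, centred at $\mu_j(x)+\mu_j(y)$ and $t_k+\mu_k(y)$ respectively. Lemma 7 and (6.3) give
$$\int_{I_1(y)}\Gamma(t,x,y)\,dt\gtrsim g_j(x_0),\qquad\int_{I_2(y)}h(t,y)^p\,dt\gtrsim\int_{\sigma_j(x_0)}^SH_k^p .$$
By Lemma 6(b), the sum of the two centres is
$$t_k+\mu_k(x)+2\mu_j(y)+O(S)=t_k+\mu_k(x)+O(S).$$
So all the sets $I_1(y)+I_2(y)$ lie in a single interval of length $\lesssim S$, independent of $j$ and $y$. By (6.2) and (6.1),
$$\sum_{j=n}^k\tau_j(x_0)\int_{\sigma_j(x_0)}^SH_k^p\lesssim S\,H_k(S).$$
The constant does not depend on $x_0$, $S$ or $n$. Taking the supremum over $n$ gives (II). This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* We show that (I) implies (II). The sum in (II) is empty unless $S\ge T_k$. In that case, by (5.3), it is at most
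$$\theta_k(x)\|H_k\|_p^p\lesssim T_k/m_k=g_k(0)\le2S\,H_k(S).$$
The hypothesis also makes $\theta_0$ locally bounded, which gives the claim about admissible data.

If $w\in A_{1+2/N}$, then $w\in A_r$ for some $r<1+2/N$, by the self-improvement of Muckenhoupt weights. Hence $w(B_k(x))\lesssim2^{Nr(k-j)}w(B_j(x))$ for $j\le k=k(x)$. This gives $\tau_j(x)\lesssim2^{-(N+2-Nr)(k-j)}T_k$, and summing over $j$ gives the hypothesis. ∎

For the other corollaries we simplify (II). Suppose that $\sum_{j\ge k}g_j(0)\lesssim g_k(0)$ for $k\ge0$. Then $H_k(t)\asymp g_k(0)/t$ for $t\ge T_k$. Taking the supremum over $S$, condition (II) becomes
$$\sup_x\ g_{k(x)}(0)^{p-1}\sum_{j\le k(x)}\tau_j(x)\,\sigma_j(x)^{1-p}<\infty. \tag{II$'$}$$

*Proof of Corollary 3.* Here $\tau_j(x)\asymp4^j(|x'|+2^j)^{-a}$ and $T_j\asymp2^{j(2-a)}$.

Let $a<2$ and $j\le k=k(x)$. Then $\tau_j(x)\lesssim2^{j(2-a)}$ if $a\ge0$, and $\tau_j(x)\lesssim4^j2^{-ka}$ if $a<0$. So Corollary 2 applies, and (I) reads $N(p-1)>2-a$.

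Let $a\ge2$. Then (I) holds for all $p>1$. Also $g_k(0)$ decays geometrically, so we may use (II′). The terms with $2^j\le|x'|$ contribute at most a constant times the term with the least $j$ such that $2^j>|x'|$. In the remaining terms $\tau_j(x)\asymp2^{j(2-a)}$.

If $a=2$, these terms have $\sigma_j(x)\gtrsim(k-j+1)^{1/2}$, with comparability when $x=0$. So (II′) holds if and only if $\sum_{n\ge1}n^{(1-p)/2}<\infty$, that is, $p>3$.

If $a>2$, they have $\sigma_j(x)\asymp1+2^{j(2-a)}$. So (II′) holds if and only if $\sum_{n\ge0}2^{n(a-2)(2-p)}<\infty$, that is, $p>2$. ∎

*Proof of Corollary 4.* The weight is in $A_2$ because $2<N$. For $k\ge0$ we have $T_k\asymp4^k$ and $g_k(0)\asymp2^{k(2-N)}$. So (I) means $p>1+2/N$, and we may use (II′).

For $|x|\ge1$, the expression in (II′) is comparable to $T_km_k^{1-p}$, which is bounded under (I). For $|x|<1$ we have $\tau_j(x)\asymp\tau_j(0)$ when $2^j>|x|$, and $\tau_j(x)$ decays geometrically below that scale. So the expression is at most a constant times its value at $x=0$.

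Since $\tau_{-n}(0)\asymp(1+n)^{-\beta}$, the remaining condition is
$$\sum_{n\ge1}n^{-\beta}\Big(\sum_{i=1}^ni^{-2\beta}\Big)^{(1-p)/2}<\infty .$$
For $\beta<1/2$ this means $\beta+(\frac12-\beta)(p-1)>1$, that is, $p>2+1/(1-2\beta)$, and then (I) holds as well. For $1/2\le\beta\le1$ the series diverges for every $p$. For $\beta>1$ it converges for every $p$. ∎
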